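\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Real{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\sphere{\mathbb{S}}
\newcommand\SC{\sphere_{\Cx}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\SO{\operatorname{SO}}
\newcommand\mean{\operatornamewithlimits{mean}}
\newcommand\calH{\mathcal{H}}
\newcommand\calB{\mathcal{B}}
\newcommand\calM{\mathcal{M}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\Creg{C_{0,\mathrm{reg}}}
\newcommand\ep{\epsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[Fixed energy inverse problems]
{Fixed energy inverse problems in three-body scattering}
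\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A scattering experiment usually consists in firing a particle at a composite
target and recording what comes out. The inverse problem is to find the forces
between the particles from this record. We study it for three particles in
$\Real^d$, $d\geq2$, with Hamiltonian $H=\Delta+V$, $V=\sum_bV_b$, where
$\Delta\geq0$ and $b$ runs over the three pairs. What is known depends on the
energies and on the initial configurations that are available.

When arbitrarily high energies are allowed, the Born approximation linearizes
the problem. Results of this kind are due to Enss and Weder \cite{EW},
Novikov \cite{No2} and Wang \cite{Wa}.

At one fixed energy, the results we know of concern particles that all come in
freely. Vasy \cite{Va} showed that the singularities of the free-to-free
S-matrix contain the two-body S-matrices on an interval of energies; see also
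Hassell \cite{Ha}. This determines exponentially decaying Schwartz pair
potentials \cite{UV3}. Such data, however, require three independent beams to
collide.

Much less is known about the usual experiment, in which a pair $a$ comes in
bound. Uhlmann and Vasy \cite{UV1,UV3} assumed that the intercluster
interaction $I_a=V-V_a$ is small and that the two-cluster S-matrices are given
on an interval of negative energies. They recovered, in a ball, the Fourier
transform of the average of $I_a$ over the bound state. They also explained why
the fixed energy method of two-body scattering \cite{No1,UV2} does not carry
over: it needs large complex momenta, and these break up the target. We know of
no uniqueness theorem at a single energy for an incoming two-cluster channel,
even for small compactly supported potentials.

In this paper we take the break-up itself as the data, and show that at any one
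positive energy it determines the whole Hamiltonian. The pair potentials are
real and measurable, and satisfy
\begin{equation}\label{eq:decay}
|V_b(x)|\leq C_Ne^{-N|x|}\quad\text{for every }N.
\end{equation}
We assume no smallness, smoothness or symmetry, and nothing about the masses or
about two-body resonances and zero energy eigenvalues. Let $\alpha$ be a
channel given by a bound state $\psi_\alpha$ of the pair $a$, of energy
$\ep_\alpha<0$. For $\lambda>0$ let $S_{\alpha0}(\lambda)$ be the S-matrix from
$\alpha$ to the free channel. Its kernel is the break-up amplitude
$A(\omega,\xi)$. Here $\omega\in\sphere=\sphere^{d-1}$ is the incident
direction, and $\xi$ lies in the set $\Creg\subset\sphere^{2d-1}$ of final
directions in which the three velocities are distinct. Precise definitions are
in Section~\ref{sec:prelim}. Objects belonging to a second Hamiltonian
$\tilde H$, with the same masses, carry a tilde.

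\begin{thm}\label{thm:main}
Suppose that $d\geq2$, that $H$ and $\tilde H$ satisfy \eqref{eq:decay}, and
that $I_a\neq0$. Let $\psi_\alpha$ and $\tilde\psi_\alpha$ be negative energy
bound states of the pair $a$ for $H$ and $\tilde H$ respectively. Suppose that,
for one $\lambda>0$, the amplitudes $A$ and $\tilde A$ agree on a non-empty open
subset of $\sphere\times\Creg$. Then $V_b=\tilde V_b$ for all three pairs $b$.
\end{thm}

Nothing about the target is given in advance, not even its binding energy. The
condition $I_a\neq0$ is necessary, since otherwise no scattering takes place.
If the target is known, a single incoming state is enough, and any state will
do.

\begin{thm}\label{thm:main2}
Suppose that $d\geq2$, that $H$ and $\tilde H$ satisfy \eqref{eq:decay}, and
that $V_a=\tilde V_a$, $\psi_\alpha=\tilde\psi_\alpha$. Suppose that, for one
$\lambda>0$ and one non-zero $g\in L^2(\sphere)$, the functions
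$S_{\alpha0}(\lambda)g$ and $\tilde S_{\alpha0}(\lambda)g$ agree on a non-empty
open subset of $\Creg$. Then $H=\tilde H$.
\end{thm}

Elastic data cannot give such conclusions. If the two particles of the target
have equal masses and $V_a$ is even, interchanging the other two potentials
leaves the elastic S-matrix of the ground state unchanged at all energies. On
the other hand, our theorems require more decay than those of \cite{UV1}, and
they say nothing about a fixed energy below the break-up threshold.

Our starting point is an idea of Chew and Low \cite{CL}. They argued that the
break-up amplitude should have a pole at complex momenta, whose residue is a
two-body amplitude times the coefficient of the exponential tail of
$\psi_\alpha$. To use this for the exact amplitude one has to go a definite
distance into the complex domain, where two-body bound states, resonances and
repeated collisions produce other singularities.

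We deal with these in two steps. First we write the amplitude as a sum of three
Faddeev components \cite{Fa}, each of which is entire in the internal momentum
of one pair. We prove that if three such functions add up to zero on the energy
sphere, then each is entire in {\em all} variables. Thus equality of two
amplitudes can be used for one pair at a time. Second, we continue each
component along a suitable ellipse, as a functional on entire functions of the
angular variable. This makes the problem one-dimensional. The first singularity
on the ellipse comes from a single collision, and it gives $V_b$ for $b\neq a$.
The potential $V_a$ is found from the singularity due to two collisions.

Several of the tools are classical. Contour rotation in the Faddeev equations
was used by Hetherington and Schick \cite{HS}, and is related to the complex
scaling of Balslev and Combes \cite{BC}. Motovilov \cite{Mo} continued these
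equations in the energy, using functionals on holomorphic test functions. The
singularities we use are Landau singularities \cite{La,Ph}, which were studied
for three-body amplitudes by Rubin, Sugar and Tiktopoulos \cite{RST}. The
behavior of the break-up amplitude at real momenta was analyzed by Isozaki
\cite{Is}.

Section~\ref{sec:prelim} collects notation and two-body facts.
Section~\ref{sec:analytic} shows that the Faddeev components are analytic,
Section~\ref{sec:sep} separates them, and Section~\ref{sec:cont} continues them
to complex momenta. Section~\ref{sec:conn} computes their singularities, and
Section~\ref{sec:inverse} contains the proofs of the two theorems.

\section{Notation and preliminaries}\label{sec:prelim}
We follow the many-body notation of \cite{UV1}. The configuration space is
$X=\{(x_1,x_2,x_3)\in\Real^{3d}:\sum m_jx_j=0\}$, with the metric
$\sum2m_j|x_j|^2$, where $0<m_j<\infty$. The letters $a,b,c$ denote pairs, and
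$a$ is always the target. The particles of $b$ coincide on the subspace $X_b$,
whose orthocomplement is $X^b$. Positions and momenta decompose as
$w=(w_b,w^b)$ and $\xi=(\xi_b,\xi^b)$, and $H^b=\Delta_{X^b}+V_b(w^b)$. We write
$C_0$ for the unit sphere of $X$, $C_b=C_0\cap X_b$, and
$\Creg=C_0\setminus\bigcup_bC_b$. The last set is connected, as $C_b$ has
codimension $d\geq2$. Products and squares of complex vectors are bilinear, and
$\SC=\{\omega\in\Cx^d:\omega^2=1\}$. A holomorphic function on $\SC$ that
vanishes on $\sphere$ is zero, and likewise for $\SO(d,\Cx)$ and $\SO(d)$. We
fix orthonormal vectors $n_1,n_2\in\Real^d$.

Write $X=\Pi\otimes\Real^d$ with $\Pi=\{t\in\Real^3:\sum m_jt_j=0\}$. If $b$
omits the $j$th particle, then $X_b=\ell_b\otimes\Real^d$, where $\ell_b$ is the
unit vector along the orthogonal projection to $\Pi$ of the $j$th basis vector.
The $i$th and $j$th projections have inner product $-2m_im_j/(m_1+m_2+m_3)$. So
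the $\ell_b$ are three vectors in a plane with pairwise obtuse angles, and
\begin{equation}\label{eq:angles}
\ell_b\cdot\ell_c=-\cos\theta_{bc},\qquad0<\theta_{bc}<\pi/2,\qquad
\theta_{ab}+\theta_{bc}+\theta_{ca}=\pi.
\end{equation}
We identify $X_b$ and $X^b$ with $\Real^d$ by means of $\ell_b$ and of a unit
vector orthogonal to it. The signs can be chosen so that, for $b\neq a$ and
$\theta=\theta_{ab}$,
\begin{equation}\label{eq:jacobi}
\xi_b=-\cos\theta\,\xi_a+\varsigma_b\sin\theta\,\xi^a,\qquad
\xi^b=\sin\theta\,\xi_a+\varsigma_b\cos\theta\,\xi^a,
\end{equation}
where $\varsigma_b=1$ for one such $b$ and $\varsigma_b=-1$ for the other. For
any $b\neq c$ we may use $(\xi_b,\xi_c)$ as coordinates. With
$\theta=\theta_{bc}$,
\begin{equation}\label{eq:xi2}
\xi^b=\pm\frac{\xi_c+\cos\theta\,\xi_b}{\sin\theta},\qquad
\xi^2=\frac{\xi_b^2+\xi_c^2+2\cos\theta\,\xi_b\cdot\xi_c}{\sin^2\theta}.
\end{equation}

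Dilations preserve \eqref{eq:decay}, so {\em we take $\lambda=1$ from now on}.
We write $\psi=\psi_\alpha$ and
\[
\ep_\alpha=-\kappa^2,\qquad\kappa=\sinh\tau>0,\qquad
k=\sqrt{1-\ep_\alpha}=\cosh\tau.
\]
The exponential tail of $\psi$ is described by
$f(n)=\widehat{V_a\psi}(i\kappa n)$, $n\in\SC$.

Fix a positive function $\rho$ on $\Real^d$ which satisfies \eqref{eq:decay},
and whose square dominates all $|V_b|$ and $|\tilde V_b|$. Write
$V_b=\rho^2W_b$. Let $\calH=L^2(\Real^d)$, with the bilinear pairing
$(u,v)=\int uv$. The function $e(p)=\rho(x)e^{ip\cdot x}\in\calH$ is entire in
$p\in\Cx^d$, and bounded when $\im p$ is bounded. For $\im\sigma>0$ and
$\sigma^2\notin\operatorname{spec}H^b$, let
\[
t_b(\sigma)=\bigl(1+W_b\rho(\Delta-\sigma^2)^{-1}\rho\bigr)^{-1}W_b
=W_b-W_b\rho(H^b-\sigma^2)^{-1}\rho W_b.
\]
This operator is symmetric for the bilinear pairing. The compact operators
$\rho(\Delta-\sigma^2)^{-1}\rho$ continue holomorphically to $\re\sigma>0$, so
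$t_b$ continues meromorphically there. It has no poles on $(0,\infty)$, by the
limiting absorption principle and the absence of positive eigenvalues
\cite{Ag,FH}. The two-body amplitude is
\[
T_b(p',p)=(e(-p'),t_b(\sigma)e(p)),\qquad p^2=p'^2=\sigma^2,\quad\re\sigma>0.
\]
It satisfies the reciprocity relation $T_b(p',p)=T_b(-p,-p')$, and for real $p$
the optical theorem
\begin{equation}\label{eq:optical}
\im T_b(p,p)=-c(\sigma)\int_\sphere|T_b(\sigma\nu,p)|^2\,d\nu,\qquad
c(\sigma)>0,
\end{equation}
with $c(\sigma)$ independent of $V_b$.

\begin{lemma}\label{lemma:two}
\begin{enumerate}
\item Let $\zeta\in\Real^d$, $n\in\sphere$, $n\perp\zeta$, $\sigma=s+i$ and
$p_\pm=\pm\zeta/2+\sqrt{\sigma^2-\zeta^2/4}\,n$. As $s\to+\infty$,
\[
T_b(p_+,p_-)\to\hat V_b(\zeta),\qquad T_b(-p_+,p_-)\to0.
\]
In particular, $T_b$ determines $V_b$.
\item If $E>0$ and $T_b(p,p)=0$ for all real $p$ with $p^2=E$, then $V_b=0$.
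\item The function $f$ does not vanish identically.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the Born approximation. The vectors $\im p_\pm$ converge, and
$\|(H^b-\sigma^2)^{-1}\|\leq1/(2s)$. The second limit uses the Riemann--Lebesgue
lemma.

(ii) By \eqref{eq:optical} the scattering amplitude at energy $E$ vanishes. A
real, bounded, exponentially decaying potential whose amplitude vanishes at one
positive energy is zero. See \cite{No1,UV2} for $d\geq3$, and
\cite[Theorem~3]{GN} for $d=2$.

(iii) If $f=0$, then $\hat\psi=-\widehat{V_a\psi}/(p^2+\kappa^2)$ is entire. By
the Paley--Wiener theorem $e^{N|x|}\psi\in L^2$ for all $N$. Let $x=(x_1,x')$,
$v=e^{sx_1}\psi$ and $M=(\Delta_{x'}+\kappa^2)^{1/2}$. Then
$(-\partial_1+s+M)(\partial_1-s+M)v=-V_av$. Integrating these two first order
equations gives, for norms in $x_1$ with values in $L^2_{x'}$,
\[
\|v\|_{L^\infty}\leq2\|(\partial_1-s+M)v\|_{L^1}
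\leq2s^{-1}\|V_av\|_{L^1}\leq Cs^{-1}\|v\|_{L^\infty}.
\]
For large $s$ this forces $\psi=0$.
\end{proof}

We now define the data. The operator $H$ has no positive eigenvalues or
thresholds \cite{FH}. Hence $R(z)=(H-z)^{-1}$ has a limit $R(1+i0)$ as an
operator $L^2_s\to L^2_{-s}$, $s>1/2$, where $L^2_s=\langle w\rangle^{-s}L^2(X)$;
see \cite{PSS}. For a finite complex measure $g$ on $\sphere$ put
\[
u^0=\psi(w^a)\int_\sphere e^{ik\omega\cdot w_a}\,dg(\omega),\qquad
u=u^0-R(1+i0)I_au^0.
\]
Here $\psi$ decays exponentially in $L^2$, and $|w|\leq C(|w^a|+|w^b|)$ for
$b\neq a$. So $\rho(w^b)u^0$ and $I_au^0$ also decay exponentially in $L^2$.

For $h\in C_c^\infty(\Creg)$ let $v_h(w)=\int_{C_0}e^{-iw\cdot\xi}h(\xi)\,d\xi$.
Since $\xi\mapsto\xi_b$ is a submersion on $C_0\setminus C_b$, integration by
parts gives $|v_h|\leq C_N\langle w^b\rangle^N\langle w_b\rangle^{-N}$. Thus
$Vv_h$ is rapidly decreasing, and
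\begin{equation}\label{eq:A}
\int_{C_0}A_g\,h\,d\xi=\int_XVu\,v_h\,dw
\end{equation}
defines a distribution $A_g$ on $\Creg$. By the pairing formula
\cite[Proposition~2.1]{UV1}, $g\mapsto A_g$ is the S-matrix from $\alpha$ to the
free channel, up to a non-zero factor and antipodal maps. We normalize so that
$S_{\alpha0}(1)g=A_g$, and write $A(\omega,\cdot)=A_{\delta_\omega}$.

\section{Analyticity of the break-up amplitude}\label{sec:analytic}
For $\im z>0$ let $v=-R(z)I_au^0$. Define $F_b\in L^2(\Real^d;\calH)$ as the
Fourier transform in $w_b$ of $W_b\rho(w^b)(v+u^0)$ if $b\neq a$, and of
$W_a\rho(w^a)v$ if $b=a$. The equation $(H-z)v=-I_au^0$ says that
\begin{equation}\label{eq:v}
\hat v(\xi)=-(\xi^2-z)^{-1}\sum_c(e(-\xi^c),F_c(\xi_c)).
\end{equation}
Inserting this in the definition of $F_b$, and solving for the term $c=b$,
gives the Faddeev equations
\begin{equation}\label{eq:Faddeev}
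F_b(\xi_b)=t_b\Bigl(\sqrt{z-\xi_b^2}\Bigr)Y_b(\xi_b),\qquad
Y_b=B_b-\sum_{c\neq b}K_{bc}F_c.
\end{equation}
The square root has its argument in $(-\pi/4,3\pi/4)$, and
\begin{equation}\label{eq:K}
K_{bc}F(\xi_b)=(2\pi\sin\theta_{bc})^{-d}
\int\frac{e(\xi^b)\,(e(-\xi^c),F(\xi_c))}{\xi^2-z}\,d\xi_c.
\end{equation}
The source terms are $B_a=0$ and, for $b\neq a$, the transform of
$\rho(w^b)u^0$:
\begin{equation}\label{eq:B}
B_b(\xi_b)=-(\sin\theta_{ab})^{-d}\int_\sphere
\frac{e(\eta^b)\,\widehat{V_a\psi}(\eta^a)}{\eta^2-1}\,dg(\omega'),\qquad
\eta_a=k\omega',\quad\eta_b=\xi_b.
\end{equation}
As $\eta^2-1=(\eta^a)^2+\kappa^2$, the function $B_b$ is holomorphic in a tube
around $\Real^d$. The $L^2$ solution of \eqref{eq:Faddeev} is unique. Indeed, a
solution with zero source defines by \eqref{eq:v} a function $v\in H^2$ such that
$F_b$ is the transform of $W_b\rho v$. Then $(H-z)v=0$, so $v=0$.

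Choose $r_0$ with $r_0^2>6+2\|\rho\|_\infty^2$; in particular $r_0>k$. Let
$\chi_0\in C_c^\infty(\Real;[0,1])$ equal $1$ on $[0,r_0]$, and put
\[
\gamma_\ep=\{s(1-i\ep\chi_0(s)):s\geq0\},\qquad
\Gamma_\ep=\{r\omega:r\in\gamma_\ep,\ \omega\in\sphere\}.
\]

\begin{prop}\label{prop:analytic}
There is $\ep_0>0$ such that $F_b$ and $Y_b$, as functions of $(\xi_b,z)$,
continue holomorphically to a neighborhood of $\Omega\times\{1\}$, where
\[
\Omega=\{\xi_b\in\Real^d:|\xi_b|<1\}\cup\bigcup_{0<\ep\leq\ep_0}\Gamma_\ep.
\]
For $z=1$ and $0<\ep\leq\ep_0$ we have $F_b\in L^2(\Gamma_\ep;\calH)$, and
\eqref{eq:Faddeev} holds near $\Gamma_\ep$, with the integral \eqref{eq:K} taken
over $\Gamma_\ep$.
\end{prop}

\begin{proof}
{\em Step 1: the equations on $\Gamma_\ep$.} Let $\ep_0$ be small,
$0\leq\ep\leq\ep_0$, $\xi_b,\xi_c\in\Gamma_\ep$ and $|z-1|<1$. If $|\re\xi_b|$ and
$|\re\xi_c|$ are at most $r_0$, then $\xi^2\in(1-i\ep)^2[0,\infty)$. Otherwise
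$\re(\xi^2)\geq|\re\xi|^2/2\geq3$. Thus
\begin{equation}\label{eq:denom}
|\xi^2-z|\geq c\langle\xi\rangle^2
\end{equation}
if $\im z>0$, with $c>0$ depending on $z$ but not on $\ep$. For fixed $\ep>0$,
\eqref{eq:denom} also holds for all $z$ near $1$.

In both cases $t_b(\sqrt{z-\xi_b^2})$ is holomorphic and bounded. Indeed,
$z-\xi_b^2$ lies on the ray $z-(1-i\ep)^2[0,\infty)$ if $|\re\xi_b|\leq r_0$, and
has real part less than $-\|V_b\|_\infty-1$ otherwise.

The map $F\mapsto(e(-\xi^c),F(\xi_c))$ is bounded from $L^2(\Gamma_\ep;\calH)$ to
$L^2(\Gamma_\ep\times\Gamma_\ep)$. On the compact part of $\Gamma_\ep$ where
$\xi_b$ is not real this is clear. For real $\xi_b$ it follows from Plancherel's
theorem in $\xi_b$, since $\im\xi^c$ is then bounded and independent of $\xi_b$.
The operator $K_{bc}$ consists of this map, multiplication by $(\xi^2-z)^{-1}$,
and the transpose of a map of the same kind. Truncating to $|\xi|<N$ gives a
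Hilbert--Schmidt operator, with an error of norm $O(N^{-2})$. So $K_{bc}$ is
compact on $L^2(\Gamma_\ep;\calH)$, and holomorphic in $z$.

Plancherel's theorem in $\xi_c$ also shows that the truncations of \eqref{eq:K}
converge in $\calH$, locally uniformly for $\xi_b$ within some distance $\delta$
of $\Gamma_\ep$. Hence the right side of \eqref{eq:Faddeev} extends any $L^2$
solution on $\Gamma_\ep$ holomorphically to this neighborhood.

{\em Step 2: changing $\ep$.} For fixed $z$ with $\im z>0$, $\delta$ can be taken
independent of $\ep$. By Cauchy's theorem in the radial variable, the extension
of a solution on $\Gamma_\ep$ is a solution on $\Gamma_{\ep'}$ when
$|\ep-\ep'|\leq c\delta$. In finitely many steps we see that the solutions on
all $\Gamma_\ep$ are the analytic continuations of those on $\Gamma_0=\Real^d$.
In particular they exist and are unique. For $\ep>0$, the analytic Fredholm
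theorem now shows that the solution is meromorphic in $z$ near $1$.

Suppose that it has a pole at $z=1$. The leading Laurent coefficient is
holomorphic near $\Gamma_\ep$, and in particular near $\xi_b=0$. It vanishes for
small real $\xi_b$, because the existence of $R(1+i0)$ implies that $F_b$ has a
limit in distributions on $\Real^d$ as $z\to1+i0$. It therefore vanishes on the
connected set $\Gamma_\ep$, a contradiction. This proves the proposition on the
$\Gamma_\ep$ and on a small real ball about the origin.

{\em Step 3: the unit ball.} Suppose that all $F_c$ continue to a neighborhood
of $\{\xi_c\in\Real^d:|\xi_c|<R\}\times\{1\}$, where $R\leq1$. Let $y\in\Real^d$
satisfy $|y|<1$ and $|y|\cos\theta<R$, with $\theta=\theta_{bc}$. We claim that
$K_{bc}F_c$ continues to a neighborhood of $(y,1)$.

Choose $\chi\in C_c^\infty(\{|\xi_c|<R\};[0,1])$ equal to $1$ for
$|\xi_c|\leq|y|\cos\theta$, and let
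\[
Z(\xi_c)=\chi_0(|\xi_c|)\xi_c+\chi(\xi_c)\cos\theta\,y.
\]
At $(\xi_b,z)=(y,1)$ the denominator in \eqref{eq:K} vanishes on the real sphere
$|\xi_c+\cos\theta\,y|^2=\sin^2\theta\,(1-y^2)$. There $\chi_0=1$, and
\[
Z\cdot(\xi_c+\cos\theta\,y)=\chi|\xi_c+\cos\theta\,y|^2
+(1-\chi)\,\xi_c\cdot(\xi_c+\cos\theta\,y)>0.
\]
Let $\ep$ be small, let $\xi_b$ be real and near $y$, and let $z$ be near $1$ with
$\im z>0$. On the contours $\xi_c-i\ep'Z(\xi_c)$, $0\leq\ep'\leq\ep$, the
denominator has negative imaginary part near this sphere, and non-zero real part
elsewhere. The function $F_c$ is holomorphic near these contours, by assumption
over $\operatorname{supp}\chi$ and by Step~2 elsewhere. By Stokes' theorem we
may move the integration to $\ep'=\ep$. The resulting integral is holomorphic
near $(y,1)$, as claimed.

Since $t_b$ is holomorphic at $\sqrt{1-y^2}$, we may replace $R$ by
$\min(1,R/\max\cos\theta_{bc})$. After finitely many steps $R=1$.
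\end{proof}

From now on $z=1$. For $\xi_b$ near $\Omega$ and $\xi^b\in\Cx^d$, put
\[
A_b(\xi)=(e(-\xi^b),F_b(\xi_b)).
\]

\begin{cor}\label{cor:A}
On $\Creg$ we have $A_g=\sum_bA_b$. In particular $A_g$ is real analytic.
\end{cor}

\begin{proof}
The term $V_au^0$ does not contribute to \eqref{eq:A}, because its Fourier
transform is supported in $|\xi_a|=k>1$. Apply Plancherel's theorem in $w_b$ to
the other terms for $\im z>0$, and let $z\to1$.
\end{proof}

\section{Separation of the three pairs}\label{sec:sep}
We let $\SO(X^b)\cong\SO(d)$ and its complexification act on momenta by
$O\xi=(\xi_b,O\xi^b)$.

\begin{lemma}\label{lemma:sep}
Let $G_b$ be three bounded measurable functions on $C_0$ with $\sum_bG_b=0$
almost everywhere. Suppose that for $\xi\in C_0\setminus C_b$ the function
$O\mapsto G_b(O\xi)$ on $\SO(X^b)$ extends holomorphically to $\SO(d,\Cx)$, with
bounds on compact sets that are uniform in $\xi$. Then each $G_b$ agrees almost
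everywhere with an entire function on $\Cx^{2d}$.
\end{lemma}

\begin{proof}
On the cone $\calQ=\{\zeta\in\Cx^{2d}\setminus0:\zeta^2=0\}$ define
\[
\Phi_{b,n}(\zeta)=\int_{C_0}G_b(\xi)(\zeta\cdot\xi)^n\,d\xi,\qquad
U_b(\zeta)=\limsup_{n\to\infty,\ \calQ\ni\zeta'\to\zeta}
|\Phi_{b,n}(\zeta')|^{1/n}.
\]
The function $U_b$ is upper semicontinuous, $U_b(s\zeta)=|s|U_b(\zeta)$ for
$s\in\Cx\setminus0$, and
\begin{equation}\label{eq:U}
U_b(\zeta)\leq|\zeta|,\qquad U_b\leq\max_{c\neq b}U_c.
\end{equation}

We first show that $U_b$ is invariant under complex rotations of $X^b$. The
identity $\Phi_{b,n}(O\zeta)=\int G_b(O\xi)(\zeta\cdot\xi)^n\,d\xi$ extends from
real to complex $O$. So $|\Phi_{b,n}(O\zeta)|\leq C|\zeta|^n$ for $O$ in any
compact set, with $C$ independent of $n$. Suppose that $U_b(\zeta)>0$, and take
$n_j\to\infty$, $\zeta_j\to\zeta$ realizing the upper limit. For $L$ in the Lie
algebra of $\SO(d,\Cx)$, the functions
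\[
h_j(s)=n_j^{-1}\log|\Phi_{b,n_j}(e^{sL}\zeta_j)|
\]
are subharmonic on $\Cx$. They are at most $\log|\zeta|+o(1)$, locally
uniformly, and $h_j(0)\to\log U_b(\zeta)$. By the compactness theorem for
subharmonic functions \cite[Theorem~4.1.9]{Ho}, a subsequence converges in
$L^1_{\mathrm{loc}}$, and almost everywhere, to a subharmonic $h$ with
$h(0)\geq\log U_b(\zeta)$. Being bounded above on $\Cx$, $h$ is constant. Hence
$U_b(e^{sL}\zeta)\geq U_b(\zeta)$ for almost every $s$, and by semicontinuity for
every $s$. Exponentials generate $\SO(d,\Cx)$, so the invariance follows.

Next we show that all $U_b$ vanish. Otherwise let $M>0$ be the maximum of
$U_b(\zeta)/|\zeta|$ over $b$ and $\zeta$, and call $(b,\zeta)$ extremal if it
attains $M$. By invariance, an extremal $\zeta$ has the least norm in its orbit.
This forces $\re\zeta^b$ and $\im\zeta^b$ to be linearly dependent. Indeed, take
orthonormal coordinates in a real plane containing both. Complex rotations of
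this plane multiply $\zeta^b_1\pm i\zeta^b_2$ by $s^{\pm1}$, $s\in\Cx\setminus0$.
The norm is least only when these two numbers have the same modulus, which is
the stated condition.

Let $(b,\zeta)$ be extremal. For every real $O\in\SO(X^b)$, the pair $(b,O\zeta)$
is extremal. By \eqref{eq:U} so is $(c,O\zeta)$, for some $c\neq b$. For this $c$,
the vector
\begin{equation}\label{eq:zetac}
(O\zeta)^c=\pm\sin\theta_{bc}\,\zeta_b\pm\cos\theta_{bc}\,O\zeta^b
\end{equation}
has linearly dependent real and imaginary parts. If $\zeta^b=0$ this is
impossible, as $\zeta_b\neq0$ and $\zeta_b^2=0$. If $\zeta^b\neq0$, multiply $\zeta$
by a scalar so that $\zeta^b$ is real. Then $\zeta_b^2<0$, so $\im\zeta_b\neq0$,
and the real part of \eqref{eq:zetac} must be a multiple of $\im\zeta_b$. This
confines $O\zeta^b$ to an affine line depending only on $c$. But two lines do not
cover a sphere in $\Real^d$, $d\geq2$. Thus all $U_b$ vanish, and by compactness
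\begin{equation}\label{eq:superexp}
\sup\{|\Phi_{b,n}(\zeta)|:\zeta\in\calQ,\ |\zeta|=1\}^{1/n}\to0.
\end{equation}

Let $G_{b,n}$ be the component of $G_b$ in the spherical harmonics of degree $n$.
These form an irreducible representation of $\SO(2d)$, whose dimension $d_n$
grows polynomially. For a unit vector $\zeta\in\calQ$, the function
$(\zeta\cdot\xi)^n$ is such a harmonic, of $L^2$ norm at least $C^{-n-1}$. By
Schur orthogonality, the mean of $|\Phi_{b,n}(O\zeta)|^2$ over $O\in\SO(2d)$
equals $d_n^{-1}\|G_{b,n}\|^2\|(\zeta\cdot\xi)^n\|^2$. So \eqref{eq:superexp} gives
$\|G_{b,n}\|^{1/n}\to0$. Extend $G_{b,n}$ as a homogeneous polynomial. Then
$|G_{b,n}(\xi)|\leq C^{n+1}\|G_{b,n}\|\,|\xi|^n$ on $\Cx^{2d}$, so $\sum_nG_{b,n}$
is entire.
\end{proof}

\begin{prop}\label{prop:sep}
Suppose that $A_g=\tilde A_g$ on a non-empty open subset of $\Creg$. Then for
each $b$, the function $G_b=A_b-\tilde A_b$ agrees on $C_0\setminus C_b$ with an
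entire function.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:A}, $\sum_bG_b=0$ on the connected set $\Creg$. Since $G_b$
is entire in $\xi^b$, the extensions required in Lemma~\ref{lemma:sep} exist,
with uniform bounds for $\xi$ away from $C_b$. On $C_b$ we have
$|\xi_c|=\cos\theta_{bc}<1$ for $c\neq b$. So these $G_c$ are holomorphic and
bounded in a complex neighborhood of $C_b$. If $O$ stays in a bounded connected
neighborhood of $\SO(d)$ in $\SO(d,\Cx)$, and $|\xi^b|>0$ is small enough, then
$O\xi$ stays in that complex neighborhood. The identity
$G_b(O\xi)=-\sum_{c\neq b}G_c(O\xi)$ continues from real $O$, and gives the bound
near $C_b$. Thus the lemma applies.
\end{proof}

\section{Continuation to complex momenta}\label{sec:cont}
We use polar coordinates $\xi_b=r\omega$, $\xi_c=r'\omega'$, with complex radii.
By \eqref{eq:xi2}, with $\theta=\theta_{bc}$,
\begin{equation}\label{eq:mu}
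\xi^2-1=\frac{2rr'\cos\theta}{\sin^2\theta}\,(\mu+\omega\cdot\omega'),\qquad
\mu=\mu(r,r')=\frac{r^2+r'^2-\sin^2\theta}{2rr'\cos\theta}.
\end{equation}
The function $\mu$ is symmetric in $r,r'$, and for $r=\cos\phi$,
\begin{equation}\label{eq:factor}
\mu\mp1=\frac{(r'\mp\cos(\phi+\theta))(r'\mp\cos(\phi-\theta))}{2rr'\cos\theta}.
\end{equation}
Let $\beta=(d-3)/2$, and for $\mu\notin[-1,1]$ let
\[
q(\mu)=\int_\sphere\frac{d\omega}{\mu+\omega\cdot n_1}
=|\sphere^{d-2}|\int_{-1}^1\frac{(1-s^2)^\beta}{\mu-s}\,ds.
\]
Up to a polynomial, $q$ is a non-zero multiple of $(\mu^2-1)^\beta$ if $d$ is
even, and of $(\mu^2-1)^\beta\log\frac{\mu+1}{\mu-1}$ if $d$ is odd. So $q$
continues along every path avoiding $\pm1$, and {\em no branch of $q$ is
meromorphic at $1$}.

For $s\in\Cx$ and $\omega'=On_1$, $O\in\SO(d,\Cx)$, consider the $(d-2)$-sphere
\[
\Sigma(s,\omega')=\{O(-sn_1+\sqrt{1-s^2}\,\varpi):
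\varpi\in\sphere,\ \varpi\perp n_1\}\subset\SC,
\]
on which $\omega\cdot\omega'=-s$. We take $O$ real when $\omega'$ is real. The
mean in $\varpi$ of a holomorphic function on $\SC$ is even in the square root,
so it is holomorphic in $(s,O)$. It is unchanged when $O$ is multiplied on the
right by a real rotation fixing $n_1$, and hence also by a complex one. It is
therefore a holomorphic function of $(s,\omega')\in\Cx\times\SC$.

By a {\em test function} we mean a holomorphic map $\varphi:\SC\to\calH$.

\begin{lemma}\label{lemma:angular}
If $\varphi$ is a test function, $\omega'\in\sphere$ and $\mu\notin[-1,1]$, then
\[
\int_\sphere\frac{(\varphi(\omega),e(\xi^b))\,e(-\xi^c)}{\xi^2-1}\,d\omega
=\frac{\sin^2\theta}{2rr'\cos\theta}
\bigl(q(\mu)\varphi_1(\omega')+\varphi_0(\omega')\bigr).
\]
Here $\varphi_0,\varphi_1$ are test functions depending holomorphically on
$r,r'\in\Cx\setminus0$. Moreover $\varphi_1(\omega')$ is the mean of the numerator
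over $\omega\in\Sigma(\mu,\omega')$, where $\xi^2=1$.
\end{lemma}

\begin{proof}
Let $M(s,\omega')$ be the mean of the numerator over $\Sigma(s,\omega')$. Apart
from the factor in \eqref{eq:mu}, the integral is
$|\sphere^{d-2}|\int_{-1}^1M(s,\omega')(1-s^2)^\beta(\mu-s)^{-1}\,ds$. Subtract
$M(\mu,\omega')$ from $M(s,\omega')$; the difference quotient is entire.
\end{proof}

We continue along the ellipse $r=\cos\phi$, $\phi=x+i\tau$, $x\in\Real$, which
passes through $r=k$. The curve $\gamma_\ep$ meets it exactly once,
transversally, at a point $\cos(x_0+i\tau)$ with $x_0>0$. We fix $\ep>0$ so small
that $x_0$ is less than all $\theta_{bc}$, and write $\gamma=\gamma_\ep$,
$\Gamma=\Gamma_\ep$. We use the same $\tau$ and the same contours for $\tilde H$.
By \eqref{eq:factor}, if $r=\cos(x+i\tau)$, then
\begin{equation}\label{eq:branch}
\mu(r,r')^2=1\quad\Longleftrightarrow\quad
r'=\cos(x'+i\tau)\ \text{with}\ x'-x\in\pm\theta+\pi\mathbb Z.
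\end{equation}

\begin{Def}
Let $F\in L^2(\Gamma;\calH)$ be holomorphic near $\Gamma$. For $r$ near $\gamma$,
put
\[
F[\varphi](r)=\int_\sphere(\varphi(\omega),F(r\omega))\,d\omega.
\]
We say that $F$ {\em continues to} $x\geq x_0$ if there is a convex open
neighborhood $U$ of $[x_0,x]+i\tau$ such that, for every test function
$\varphi$, the germ of $F[\varphi](\cos\phi)$ at $x_0+i\tau$ extends
holomorphically to $U$.
\end{Def}

If $F$ continues to $x$, it also continues slightly beyond $x$. By the closed
graph theorem for Fr\'echet spaces, the extension depends continuously on
$\varphi$. So it is jointly holomorphic if $\varphi$ depends holomorphically on
parameters. Now $\sqrt{1-r^2}=\sin\phi$ lies in the open first quadrant for
$0<x<\pi/2$, and $t_b$ is holomorphic there. Hence if $F$ continues to
$x<\pi/2$, so does $t_bF$.

\begin{lemma}\label{lemma:slide}
If $F$ continues to $x'$, then $K_{bc}F$ continues to every $x<x'+\theta_{bc}$.
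\end{lemma}

\begin{proof}
We may assume $x\geq x'$. For $r$ near the ellipse, $r\neq0$ and
$r^2\neq\sin^2\theta$, so $|\mu|>2$ when $|r'|$ is very small or very large. These
two ends of $\gamma$ thus contribute to $(K_{bc}F)[\varphi]$ a function that is
holomorphic near the whole ellipse. By Lemma~\ref{lemma:angular}, the remaining
compact arc contributes a constant multiple of
\begin{equation}\label{eq:radial}
r^{-1}\int\bigl(q(\mu)F[\varphi_1](r')+F[\varphi_0](r')\bigr)\,r'^{\,d-2}\,dr'.
\end{equation}

Near its crossing with the ellipse, write $r'=\cos\phi'$, and regard the arc as
a graph over $\im\phi'$. Deform it by adding $t(x'-x_0)\chi(\im\phi')$ to $\phi'$,
$0\leq t\leq1$, where $0\leq\chi\leq1$, $\chi(\tau)=1$, and $\chi$ is supported
very close to $\tau$. The deformed part stays in the set to which the
$F[\varphi_j]$ extend. The new arc meets the ellipse only at the angle
$x'_t=x_0+t(x'-x_0)$.

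At the same time move $\phi$ to $x_t+i\tau$, where $x_t=x_0+t(x-x_0)$. Since
$0\leq x_t-x'_t<\theta<\pi/2$, \eqref{eq:branch} shows that $\mu\neq\pm1$ on the
arc for every $t$. So $q(\mu)$ has a continuous determination over the whole
homotopy. For each $t$, \eqref{eq:radial} is then holomorphic in $\phi$ near
$x_t+i\tau$. By Cauchy's theorem these germs continue one another. Their domains
do not depend on $\varphi$.
\end{proof}

Applying Lemma~\ref{lemma:angular} to \eqref{eq:B}, with $r'=k$, we get for
$b\neq a$
\begin{equation}\label{eq:Bphi}
B_b[\varphi](r)=\frac Cr\int_\sphere
\bigl(q(\mu(r,k))\varphi_1(\omega')+\varphi_0(\omega'),\,W_a\rho\psi\bigr)
\,dg(\omega'),\qquad C\neq0.
\end{equation}
By \eqref{eq:branch}, $B_b$ continues to every $x<\theta_{ab}$. The same holds
for $\tilde B_b$, which even continues to every $x$ if $\tilde k\neq k$. The next
result says that multiple collisions add no singularity up to and including
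$\theta_{ab}$.

\begin{prop}\label{prop:regular}
For $b\neq a$, both $Y_b-B_b$ and $\tilde Y_b-\tilde B_b$ continue to
$\theta_{ab}$.
\end{prop}

\begin{proof}
Let $b,c$ be the pairs other than $a$. Since $F_a$ continues to $x_0>0$,
Lemma~\ref{lemma:slide} shows that $K_{ba}F_a$ continues to $\theta_{ab}$, and
$K_{ca}F_a$ to $\theta_{ac}$. Let $x_b$ be the supremum of the $x<\pi/2$ to which
$F_b$ continues, and define $x_c$ likewise. By \eqref{eq:Faddeev} and the lemma,
\[
x_b\geq\min(\theta_{ab},x_c+\theta_{bc}),\qquad
x_c\geq\min(\theta_{ac},x_b+\theta_{bc}).
\]
Say $x_b\leq x_c$. The first inequality then gives $x_b\geq\theta_{ab}$. By
\eqref{eq:angles}, any two of the three angles have sum greater than $\pi/2$. So
the second inequality gives $x_c\geq\theta_{ac}$. By the lemma again,
$K_{bc}F_c$ and $K_{cb}F_b$ continue to $\pi/2$. The proof for $\tilde H$ is the
same.
\end{proof}

\section{The connection with the two-body amplitudes}\label{sec:conn}
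In this section we assume that $A_g=\tilde A_g$ on a non-empty open set. Given a
polynomial $P$ on $\Cx^d$ and $\nu\in\sphere$, we use the test functions
\[
\varphi(\omega)=P(\omega)\,t_b(\sigma)e(-\sigma\nu),\qquad
\tilde\varphi(\omega)=P(\omega)\,\tilde t_b(\sigma)e(-\sigma\nu),\qquad
\sigma=\sin\phi.
\]
Let $G_b$ be the entire function given by Proposition~\ref{prop:sep}, written in
the coordinates $(\xi_b,\xi^b)$. For $0<\phi<\pi/2$ and $r=\cos\phi$,
\begin{equation}\label{eq:entire}
Y_b[\varphi]-\tilde Y_b[\tilde\varphi]
=\int_\sphere P(\omega)\,G_b(\cos\phi\,\omega,\sin\phi\,\nu)\,d\omega.
\end{equation}
By Proposition~\ref{prop:analytic} this identity continues, through the region
between $\gamma$ and the real axis, to $\phi$ near $x_0+i\tau$. {\em Its right
side is entire in $\phi$}, so the singularities on the left must cancel.

\begin{prop}\label{prop:single}
Let $b\neq a$ and $\phi_1=\theta_{ab}+i\tau$. For $\phi$ near $\phi_1$ put
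$\sigma=\sin\phi$, $\mu=\mu(\cos\phi,k)$, $\eta_a=k\omega'$,
$\eta_b=\cos\phi\,\omega$. Then for all $P$ and $\nu$,
\begin{multline*}
\int_\sphere\mean_{\omega\in\Sigma(\mu,\omega')}P(\omega)
\Bigl(T_b(\sigma\nu,\eta^b)\,f\bigl(\eta^a/(i\kappa)\bigr)\\
-\tilde T_b(\sigma\nu,\eta^b)\,\tilde f\bigl(\eta^a/(i\kappa)\bigr)\Bigr)
\,dg(\omega')=0.
\end{multline*}
The term containing $\tilde T_b$ is to be omitted if $\tilde k\neq k$.
\end{prop}

\begin{proof}
On $\Sigma(\mu,\omega')$ we have $\eta^2=1$. Hence $(\eta^b)^2=\sigma^2$ and
$(\eta^a)^2=-\kappa^2$, and the left side makes sense. Call it $m(\phi)$. By
\eqref{eq:entire} and Proposition~\ref{prop:regular},
$B_b[\varphi]-\tilde B_b[\tilde\varphi]$ is holomorphic at $\phi_1$. By
\eqref{eq:Bphi}, so is $q(\mu)m(\phi)$. By \eqref{eq:factor}, $\mu-1$ has a
simple zero at $\phi_1$, so $q(\mu)$ is not meromorphic there. Hence
$m\equiv0$.
\end{proof}

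The singularity caused by two collisions requires two lemmas. Let
$\Lambda(s)=s^\beta$ if $d$ is even and $\Lambda(s)=s^\beta\log s$ if $d$ is odd,
with principal branches.

\begin{lemma}\label{lemma:pinch}
Let $m,m_0,m_1,m_2$ be holomorphic functions of $(s_1,s_2)$ near $0$. Fix a small
$\delta>0$, and for $0<s_0<\delta/2$ let
\[
J(s_0)=\int\bigl(\Lambda(s_1)\Lambda(s_2)m+\Lambda(s_1)m_1+\Lambda(s_2)m_2+m_0
\bigr)\,ds_1,\qquad s_2=s_0-s_1.
\]
The path runs in $|s_1|\leq\delta$ from $-i\delta$ to $i\delta$, and meets the real
axis only in $(0,s_0)$. If $J$ extends meromorphically to a neighborhood of $0$,
then for all small $s_0$,
\begin{equation}\label{eq:beta}
\int_0^1t^\beta(1-t)^\beta\,m(ts_0,(1-t)s_0)\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
In each of the last three terms the path can be moved to the right or the left
half of the circle $|s_1|=\delta$. So these terms are holomorphic at $s_0=0$. In
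the first term, move the path to the left half circle together with the two
sides of $[-\delta,0]$; this is allowed since $\beta>-1$. The jump of $\Lambda$ at
$-s<0$ is a non-zero multiple of $s^\beta$. Up to a holomorphic function, $J$ is
therefore a non-zero multiple of
\[
\int_0^\delta s^\beta\Lambda(s_0+s)\,m(-s,s_0+s)\,ds.
\]
This is holomorphic off the negative $s_0$ axis. Its jump across that axis is a
non-zero multiple of $|s_0|^{2\beta+1}$ times the integral in \eqref{eq:beta}.
The jump must vanish, and that integral is holomorphic in $s_0$.
\end{proof}

\begin{lemma}\label{lemma:means}
Let $\Psi$ be holomorphic near $0\in\Cx^{2l}_y$, $l\geq1$. Let $\omega$ be a
holomorphic submersion from a neighborhood of $0$ to an $l$-dimensional
submanifold of $\Cx^d$, such that $y^2$ is non-degenerate on $\ker d\omega(0)$.
Suppose that, for every polynomial $P$, the function $P(\omega)\Psi$ has mean zero
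on all small real spheres centered at $0$. Then $\Psi=0$ at every point near $0$
at which $d(y^2)$ vanishes on $\ker d\omega$.
\end{lemma}

\begin{proof}
Call a germ $h$ null if its homogeneous Taylor components have mean zero on the
unit sphere. This is equivalent to
\begin{equation}\label{eq:null}
h\,dy=d(y^2)\wedge d\Theta\quad\text{for a formal $(2l-2)$-form $\Theta$,}
\end{equation}
a criterion familiar from \cite{Br}. Indeed, such forms have homogeneous
components with zero integral over the ball, by Stokes' theorem. Conversely, a
homogeneous polynomial of mean zero is orthogonal to the rotation invariant
ones. So it is a sum of terms $(y_i\partial_j-y_j\partial_i)h_{ij}$, each of which
satisfies \eqref{eq:null}. By \eqref{eq:null}, the property is preserved by
holomorphic changes of coordinates that preserve $y^2$, provided $h$ is multiplied
by the Jacobian.

Apply the Morse lemma first on the fibers of $\omega$, and then to the critical
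value as a function on the base. We get coordinates $(z,v)\in\Cx^l\times\Cx^l$
with $y^2=z^2+v^2$, where $z$ is a coordinate system on the base. The points in
question are those with $v=0$. Absorb the Jacobian into $\Psi$. Polynomials in
$\omega$ approximate any function of $z$ to any finite order, so $Q(z)\Psi$ is
null for every polynomial $Q$.

The same then holds for the average $\Psi^\sharp$ of $\Psi$ over orthogonal
transformations of $v$. So each homogeneous component of $\Psi^\sharp$ is
orthogonal, on the unit sphere, to all polynomials in $z$. It is itself a
polynomial in $z$ there, since $v^2=1-z^2$. Hence $\Psi^\sharp=0$, and
$\Psi(z,0)=\Psi^\sharp(z,0)=0$.
\end{proof}

The results are best expressed on the connected manifold
\[
\calM=\{(O,\vartheta):O\in\SO(d,\Cx),\ \vartheta\in\Cx,\ |\re\vartheta|<\pi/2\}.
\]
Given $\theta=\theta_{ab}$, we define on $\calM$
\begin{equation}\label{eq:np}
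n=O(\cos\vartheta\,n_1+\sin\vartheta\,n_2),\qquad
p=k\sin\theta\,On_1+i\kappa\cos\theta\,n.
\end{equation}
By \eqref{eq:jacobi}, $p=\eta^b$ for the momentum $\eta$ with $\eta_a=kOn_1$ and
$\varsigma_b\eta^a=i\kappa n$. This momentum satisfies $\eta^2=1$. We have
\begin{equation}\label{eq:pn}
\begin{gathered}
p\cdot n=k\sin\theta\cos\vartheta+i\kappa\cos\theta,\\
p^2=E+2i\kappa\cos\theta\,(p\cdot n),\qquad
E=k^2\sin^2\theta+\kappa^2\cos^2\theta.
\end{gathered}
\end{equation}
Thus $(p\cdot n,n)$ ranges over all of $\{s\in\Cx:\re s>0\}\times\SC$, and $p$
ranges over all vectors with $\im p^2>0$.

\begin{prop}\label{prop:double}
Suppose that $A(\omega,\cdot)=\tilde A(\omega,\cdot)$ for all $\omega\in\sphere$,
that $k=\tilde k$ and $f=\tilde f$, that $V_b=\tilde V_b$ for $b\neq a$, and that
$I_a\neq0$. Among the $b\neq a$ with $V_b\neq0$, let $\calB$ consist of those with
the least $\theta_{ab}$, and call this angle $\theta$. Let $D=T_a-\tilde T_a$ and
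$\sigma=2\cos\theta\,(p\cdot n)-i\kappa$. Then for $\nu\in\sphere$,
\begin{equation}\label{eq:double}
\sum_{b\in\calB}D(\sigma\nu,-\varsigma_b\sigma n)\,
T_b(p-2(p\cdot n)n,p)\,f(\varsigma_bn)=0
\end{equation}
as a meromorphic function on $\calM$.
\end{prop}

\begin{proof}
Fix $\omega_0\in\sphere$, take $g=\delta_{\omega_0}$, and put
$\phi_j=j\theta+i\tau$ for $j=1,2$.

{\em Step 1: reduction to two collisions.} Since $f=\tilde f$, the coefficient of
$q$ in \eqref{eq:Bphi} is the same for $B_b$ and $\tilde B_b$. By
Proposition~\ref{prop:regular}, $F_b-t_bB_b$ and $\tilde F_b-t_bB_b$ therefore
continue to $\theta$ for $b\in\calB$. For $b\notin\calB\cup\{a\}$, $F_b$ and
$\tilde F_b$ themselves continue to $\theta$. All of these continue slightly
beyond $\theta$. By Lemma~\ref{lemma:slide}, both $Y_a$ and $\tilde Y_a$ differ
from $-\sum_{b\in\calB}K_{ab}t_bB_b$ by functions that continue to $2\theta$.

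We use \eqref{eq:entire} for the pair $a$. The test functions are meromorphic
along $[x_0,2\theta]+i\tau$, because $\re\sin\phi>0$ there. It follows that
\begin{equation}\label{eq:two-coll}
(\phi-\phi_2)^N\sum_{b\in\calB}(K_{ab}t_bB_b)[\varphi-\tilde\varphi]
\end{equation}
is meromorphic at $\phi_2$. We choose $N$ so that
$(\phi-\phi_2)^N(\varphi-\tilde\varphi)$ is holomorphic there.

{\em Step 2: the pinch.} Let $\phi=x+i\tau$ with $x<2\theta$ close to $2\theta$.
By the proof of Lemma~\ref{lemma:slide}, \eqref{eq:two-coll} is given, up to a
holomorphic term, by integrals \eqref{eq:radial}. The contour $r'=\cos\phi'$
crosses $\im\phi'=\tau$ once, between $\phi-\theta$ and $\phi_1$. The function
\eqref{eq:Bphi} is holomorphic in a neighborhood of $[x_0,\theta]+i\tau$, slit to
the right of $\phi_1$. So outside a small disc about $\phi_1$ the contour can be
kept fixed and off the ellipse. That part contributes a function holomorphic at
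$\phi_2$.

Inside the disc, put
\begin{gather*}
s_1=\phi_1-\phi',\qquad s_2=\phi'+\theta-\phi,\qquad s_0=s_1+s_2=\phi_2-\phi,\\
\mu_1=\mu(\cos\phi',k),\qquad\mu_2=\mu(\cos\phi,\cos\phi').
\end{gather*}
By \eqref{eq:factor}, $\mu_j=1$ when $s_j=0$, and $1-\mu_j^2=s_jc_j(s_1,s_2)$ with
$c_j$ holomorphic and
\[
c_1(0)=2\tan\theta\tan\phi_1\tan(i\tau),\qquad
c_2(0)=2\tan\theta\tan\phi_1\tan\phi_2.
\]
The tangent maps the upper half plane to itself, so
\begin{equation}\label{eq:nondeg}
c_1(0)\neq0,\qquad c_2(0)\neq0,\qquad c_1(0)+c_2(0)\neq0.
\end{equation}
In particular, up to a holomorphic term, $q(\mu_j)$ is $\Lambda(s_j)$ times a
non-vanishing holomorphic function. Lemma~\ref{lemma:pinch} therefore applies.

To find $m$, we use Lemma~\ref{lemma:angular} twice. Let
$\eta_a=k\omega_0$, $\eta_b=\xi_b=\cos\phi'\,\omega'$ and $\xi_a=\cos\phi\,\omega$.
Then $m$ is the mean of $P(\omega)\Psi$ over $\omega\in\Sigma(\mu_2,\omega')$ and
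$\omega'\in\Sigma(\mu_1,\omega_0)$, where
\[
\Psi=c(s_1,s_2)\,s_0^N\sum_{b\in\calB}D(\sin\phi\,\nu,\xi^a)\,T_b(\xi^b,\eta^b)\,
f\bigl(\eta^a/(i\kappa)\bigr).
\]
The factor $c$ is holomorphic and $c(0)\neq0$. It is the same for all
$b\in\calB$, because it depends on $b$ only through $\theta_{ab}$. The vectors
$\xi^b,\eta^b,\varsigma_b\xi^a,\varsigma_b\eta^a$ are also the same for all
$b\in\calB$.

{\em Step 3: removing the means.} Let $y=(y_1,y_2)$, with $y_1,y_2$ in the
complexification of $\omega_0^\perp$. Put $s_j=y_j^2$ and
\[
\omega'=-\mu_1\omega_0-\sqrt{c_1}\,y_1,\qquad
\omega=O(\omega')(\mu_2\omega_0+\sqrt{c_2}\,y_2).
\]
Here $O(\omega')\in\SO(d,\Cx)$ is holomorphic in $\omega'$ near $-\omega_0$, maps
$\omega_0$ to $-\omega'$, and $O(-\omega_0)=1$. In polar coordinates
$dy_j=\frac12s_j^\beta\,ds_j\,d\varpi_j$. So \eqref{eq:beta} says that
$P(\omega)\Psi$ has mean zero on the real spheres $y^2=s_0$. At $y=0$ we have
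$d\omega=\sqrt{c_1}\,dy_1+\sqrt{c_2}\,dy_2$. By \eqref{eq:nondeg}, $\omega$ is a
submersion to $\SC$, and $y^2$ is non-degenerate on $\ker d\omega(0)$. Since
$y^2=\phi_2-\phi$, Lemma~\ref{lemma:means} shows that $\Psi=0$ wherever $d\phi$
vanishes on $\ker d\omega$. These are the points at which
$\xi_a=\cos\phi\,\omega$ fails to be a submersion to $\Cx^d$.

The variables $y$ are local coordinates on the manifold of all $(\xi_b,\xi_a)$
with $\eta^2=\xi^2=1$. By \eqref{eq:jacobi}, its tangent space is given by
\[
\eta^a\cdot d\xi_b=0,\qquad\varsigma_b\xi^a\cdot d\xi_b+\xi^b\cdot d\xi_a=0,
\]
and $\eta^a,\xi^b$ are non-zero. So $\xi_a$ is not a submersion at points where
$\xi^a$ is a multiple of $\eta^a$.

Take a real $O$ with $On_1=\omega_0$ and a small $\vartheta$, and let $\eta$ be as
after \eqref{eq:np}. Put $\xi_b=\eta_b$ and $\xi^b=p-2(p\cdot n)n$. Then $\xi^2=1$,
and by \eqref{eq:jacobi},
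\[
\varsigma_b\xi^a=\varsigma_b\eta^a-2\cos\theta\,(p\cdot n)n=-\sigma n.
\]
So $\xi^a$ is a multiple of $\eta^a$. At $\vartheta=0$ we get
$\xi_b=-\cos\phi_1\,\omega_0$, $\xi_a=\cos\phi_2\,\omega_0$ and $\sigma=\sin\phi_2$,
which is the point $y=0$. Hence $\sigma=\sin\phi$ and $\Psi=0$ for small
$\vartheta$. Since $\sigma$ is not constant, $s_0\neq0$ for small $\vartheta\neq0$.
This proves \eqref{eq:double} for real $O$ and small $\vartheta$, and so on all of
$\calM$.
\end{proof}

\section{Inverse results: proof of Theorems~\ref{thm:main} and \ref{thm:main2}}
\label{sec:inverse}
We begin with Theorem~\ref{thm:main2}, for which single collisions suffice. Here
$k=\tilde k$ and $f=\tilde f$. Suppose that $V_b\neq\tilde V_b$ for some $b\neq a$.
By Lemma~\ref{lemma:two}(i), $T_b-\tilde T_b$ is not identically zero. With
$\phi_1=\theta_{ab}+i\tau$ and $\sigma_1=\sin\phi_1$, we can thus write
\[
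(T_b-\tilde T_b)(\sigma\nu,\sigma\nu')=(\sigma-\sigma_1)^Nh(\sigma,\nu,\nu'),
\qquad h(\sigma_1,\cdot,\cdot)\not\equiv0,
\]
where $h$ is holomorphic for $\sigma$ near $\sigma_1$ and $\nu,\nu'\in\SC$.

Divide the identity of Proposition~\ref{prop:single} by $(\sigma-\sigma_1)^N$, and
let $\phi\to\phi_1$. The sphere $\Sigma(\mu,\omega')$ shrinks to the point
$-\omega'$. There $\eta^b=\sigma_1\omega'$ and $\varsigma_b\eta^a=i\kappa\omega'$, by
\eqref{eq:jacobi}. We obtain
\[
\int_\sphere P(-\omega')\,h(\sigma_1,\nu,\omega')\,f(\varsigma_b\omega')\,
g(\omega')\,d\omega'=0
\]
for all polynomials $P$ and all $\nu\in\sphere$. So the real analytic function
$h(\sigma_1,\nu,\omega')f(\varsigma_b\omega')$ vanishes for almost every $\omega'$
with $g(\omega')\neq0$. This set has positive measure, so the function vanishes
identically. By Lemma~\ref{lemma:two}(iii), $h(\sigma_1,\cdot,\cdot)\equiv0$. This
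contradiction proves Theorem~\ref{thm:main2}.

We turn to Theorem~\ref{thm:main}. For $g=\delta_\omega$, the exponential decay of
$I_au^0$ makes it a real analytic function of $\omega$ with values in $L^2_1$.
Hence \eqref{eq:A}, to which $V_au^0$ does not contribute, is real analytic in
$\omega$. Together with Corollary~\ref{cor:A}, this gives $A=\tilde A$ on all of
$\sphere\times\Creg$.

We first recover the binding energy, the function $f$, and $V_b$ for $b\neq a$.
Apply Proposition~\ref{prop:single} with $g=\delta_{\omega'}$. Polynomials are
dense in the continuous functions on $\Sigma(\mu,\omega')$, so the factor
multiplying $P$ vanishes there. For real $O$ and small $\vartheta$, the momentum
$\eta$ described after \eqref{eq:np} has $\eta_b=\cos\phi\,\omega$, with $\phi$ near
$\phi_1$ and $\omega\in\Sigma(\mu,On_1)$. By analytic continuation,
\begin{equation}\label{eq:ratio}
T_b(p',p)\,f(\varsigma_bn)=\tilde T_b(p',p)\,\tilde f(\varsigma_bn)
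\quad\text{on $\calM$, for all $p'$ with $p'^2=p^2$.}
\end{equation}
If $\tilde k\neq k$, the right side is replaced by $0$. In that case
Lemma~\ref{lemma:two} would give $V_b=0$ for both $b\neq a$, contrary to
$I_a\neq0$. So $\tilde k=k$.

By \eqref{eq:ratio} and Lemma~\ref{lemma:two}, $V_b=0$ if and only if
$\tilde V_b=0$. Suppose that they are non-zero. By \eqref{eq:ratio}, the
meromorphic function $(T_b/\tilde T_b)(\sigma\nu,\sigma\nu')$ does not depend on
$\nu$. By reciprocity it does not depend on $\nu'$ either. So it is a function of
$\sigma^2=p^2$ alone, and it equals $(\tilde f/f)(\varsigma_bn)$. By \eqref{eq:pn},
$p^2$ and $n$ vary independently on $\calM$. The ratio is therefore a constant
$c\neq0$. Lemma~\ref{lemma:two}(i) gives $V_b=c\tilde V_b$, so $c$ is real. Then
\eqref{eq:optical} gives $c=c^2$, so $c=1$. We conclude that $V_b=\tilde V_b$ for
both $b\neq a$. Since one of these is non-zero, also $f=\tilde f$.

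It remains to find $V_a$, and Proposition~\ref{prop:double} now applies. We claim
that for $b\in\calB$ the function $T_b(p-2(p\cdot n)n,p)$ is not identically zero
on $\calM$. Suppose that it is. By \eqref{eq:pn}, we can let $\vartheta$ tend to a
boundary point of its strip at which $p\cdot n=0$. There $p^2$ is the {\em real
positive} number $E$. Since $t_b$ is holomorphic at $\sqrt E$, and $O$ is
arbitrary, we get $T_b(p,p)=0$ whenever $p^2=E$. By Lemma~\ref{lemma:two}(ii),
$V_b=0$, contrary to $b\in\calB$. This proves the claim.

Thus \eqref{eq:double} is a linear relation between $D(\sigma\nu,\sigma n)$ and
$D(\sigma\nu,-\sigma n)$. Its coefficients do not depend on $\nu$, and are not
both identically zero. Moreover $(\sigma,n)$ ranges over
$\{\re\sigma>0\}\times\SC$. Taking two values of $\nu$ and eliminating the
coefficients, we get
\[
D(\sigma\nu,\sigma n)\,D(\sigma\nu',-\sigma n)
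=D(\sigma\nu',\sigma n)\,D(\sigma\nu,-\sigma n)
\]
for $\re\sigma>0$ and all $n,\nu,\nu'\in\SC$. Choose $\sigma n=p_-$ and
$\sigma\nu=-\sigma\nu'=p_+$, with $p_\pm$ as in Lemma~\ref{lemma:two}(i), and let
$s\to\infty$. That lemma also applies to $-p_\pm$, with $-\zeta$ in place of
$\zeta$. The right side tends to $0$, and the left side tends to
$\hat U(\zeta)\hat U(-\zeta)=|\hat U(\zeta)|^2$, where $U=V_a-\tilde V_a$. Since
$\zeta\in\Real^d$ is arbitrary, $V_a=\tilde V_a$, and Theorem~\ref{thm:main} is
proved.

\end{document}
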